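# The Poisson Dixmier–Moeglin equivalence without deleting derivations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Launois and Lecoutre proved the Poisson Dixmier–Moeglin equivalence for a class of iterated Poisson–Ore extensions, using a deleting derivations algorithm to reduce to Poisson affine spaces. We give a short, self-contained proof by one induction on the number of variables. It needs no change of variables and no result about Poisson affine spaces or torus actions. It also shows that the local nilpotence hypothesis, on which the algorithm depends, is unnecessary.

## 1. Introduction

Throughout, $K$ is an arbitrary field of characteristic zero, algebras are commutative $K$-algebras, and derivations are $K$-linear. A *Poisson prime* of a Poisson algebra $A$ is a prime ideal $P$ with $\{A,P\}\subseteq P$.

- An ideal is *Poisson primitive* if it is the largest Poisson ideal contained in some maximal ideal.
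- A Poisson prime $P$ is *rational* if the Poisson centre of $\operatorname{Frac}(A/P)$ is algebraic over $K$.
- A Poisson prime $P$ is *locally closed* if $\{P\}$ is open in its closure, for the Zariski topology on Poisson primes. Equivalently, some nonzero element of $A/P$ lies in every nonzero Poisson prime of $A/P$.

The *Poisson Dixmier–Moeglin equivalence* holds for $A$ if these three classes of ideals coincide.

Let $A=K[x_1,\dots,x_n]$ be a polynomial algebra with a Poisson bracket. Put $A_i=K[x_1,\dots,x_i]$ and $A_0=K$. One calls $A$ an *iterated Poisson–Ore extension* if for each $i$ there are derivations $\alpha_i,\delta_i$ of $A_{i-1}$ with

$$\{x_i,a\}=\alpha_i(a)x_i+\delta_i(a)\qquad(a\in A_{i-1}).\tag{1}$$

Each $A_i$ is then a Poisson subalgebra, and $\alpha_1=\delta_1=0$. Call a derivation $d$ of $A_i$ *triangular* if $d(x_j)\in A_{j-1}x_j+A_{j-1}$ for all $j\le i$.

**Theorem.** *Let $A$ be an iterated Poisson–Ore extension such that, for every $i$,*

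- **(H1)** *$\alpha_i$ is triangular;*
- **(H2)** *$\delta_i\alpha_i-\alpha_i\delta_i=\eta_i\delta_i$ for some $\eta_i\in K^\times$.*

*Then $A$ satisfies the Poisson Dixmier–Moeglin equivalence.*

### Previous results

For every finitely generated Poisson algebra, locally closed implies primitive and primitive implies rational (Oh [10]; see also [4, Proposition 1.2]). The remaining implication can fail, as Bell, Launois, León Sánchez and Moosa showed [1]. Goodearl [4] proved it when a torus acts rationally by Poisson automorphisms with finitely many invariant Poisson primes. Goodearl and Launois [5, Corollary 1.8] deduced it for iterated Poisson–Ore extensions with a suitable torus action.

Launois and Lecoutre [7, Theorem 4.3] proved the equivalence, with no torus action, for a class $\mathcal P$ of iterated Poisson–Ore extensions. Membership of $\mathcal P$ [7, Hypothesis 1.7] requires, among other things, that:

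- $\alpha_i(x_j)\in Kx_j$ for $j<i$;
- $\delta_i$ is the term $D_{i,1}$ of a locally nilpotent higher derivation $(D_{i,k})_{k\ge0}$ satisfying $D_{i,k}\alpha_i=\alpha_iD_{i,k}+k\eta_iD_{i,k}$, with $\eta_i\neq0$.

The first condition gives (H1), and the case $k=1$ of the second gives (H2). **So the Theorem contains the Launois–Lecoutre theorem in full.**

Their proof starts from the Poisson deleting derivation isomorphism of [6], which is modelled on work of Cauchon [3]. They iterate it, reordering the variables and checking the hypotheses at each stage, until they reach a Poisson affine space. They then compare the Poisson spectra and prime quotients of consecutive stages, and use this to carry Goodearl's theorem back to $A$.

Later work can replace parts of that argument. Lecoutre and Topley [8] give another proof for Poisson affine spaces. Over $\mathbb C$, Luo, Wang and Wu [9, Theorem B] transfer the equivalence along a given stratification. Neither result replaces the algorithm, and I know of no earlier proof for the class $\mathcal P$ that avoids it.

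### What is new

The proof below uses none of this machinery. Beyond the Leibniz and Jacobi identities, it needs only textbook commutative algebra. It also proves more: the $\delta_i$ need not be locally nilpotent, and the $\alpha_i$ need not be diagonal.

The main obstacle to a direct induction is that the contraction of a Poisson prime to $A_{n-1}$ need not be stable under $\alpha_n$. We handle this with a dichotomy.

- If central elements remain central when $x_n$ is adjoined, then stability under $\alpha_n$ is not needed.
- If a central element $z$ does not remain central, then $\alpha_n=w^{-1}\{w,-\}$ with $w=\{x_n,z\}$. Stability is then automatic away from the zeros and poles of $w$.

Several ingredients have precedents. Working with an arbitrary set of derivations follows Goodearl [4], and an induction along a tower of differential varieties appears in [2]. Lemma 1(a) is a Poisson form of the classical observation that a $\sigma$-derivation of a division ring is inner when $\sigma$ moves a central element. The comparison of leading coefficients in Lemma 2 is standard; see [5, Proposition 1.3]. The arguments of Section 4 are known, and are included to make the proof complete.

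## 2. Two lemmas

Derivations and Poisson brackets extend uniquely to localizations. We use the following fact, which is proved by differentiating a minimal polynomial.

> $(*)$ If $L/E$ is an algebraic extension of fields of characteristic zero, then a derivation of $L$ that vanishes on $E$ is zero.

Let $\Delta$ be a set of derivations of a Poisson algebra. They need not respect the bracket. A *$\Delta$-prime* is a Poisson prime that is stable under $\Delta$. When the algebra is a field $L$, put

$$Z_\Delta(L)=\{z\in L:\ \{z,L\}=0\text{ and }d(z)=0\text{ for all }d\in\Delta\}.$$

In this section $L=F(x)$ is a Poisson field, $F$ is a Poisson subfield, $x$ is transcendental over $F$, and $\alpha,\delta$ are derivations of $F$ such that

$$\{x,b\}=\alpha(b)x+\delta(b)\quad(b\in F),\qquad \delta\alpha-\alpha\delta=\eta\delta\quad(\eta\in K^\times).\tag{2}$$

**Lemma 1.** *Let $z\in F$ satisfy $\{z,F\}=0$, and put $w=\{x,z\}$.*

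*(a) We have $\{w,b\}=\alpha(b)w$ for all $b\in F$.*

*(b) If $\alpha(z)=0$, then $w=0$, and hence $\{z,L\}=0$.*

*Proof.* (a) By the Jacobi identity and $\{z,F\}=0$,

$$\{w,b\}=\{\{x,b\},z\}=\{\alpha(b)x+\delta(b),z\}=\alpha(b)w.$$

(b) Here $w=\delta(z)\in F$, and $\alpha(w)=\delta\alpha(z)-\eta\delta(z)=-\eta w$. Taking $b=w$ in (a) gives $0=-\eta w^2$. ∎

**Lemma 2.** *Let $\Delta$ be a set of derivations of $L$ with $d(F)\subseteq F$ and $d(x)\in Fx+F$ for all $d\in\Delta$. If $Z_\Delta(L)$ is algebraic over $K$, then $F[x]$ has at most one nonzero $\Delta$-prime.*

*Proof.* Suppose that $(g)$ and $(h)$ are $\Delta$-primes, where $g\ne h$ are monic irreducible polynomials of degrees $m$ and $k$. Put $r=g^k/h^m$. Then $r\notin F$, so $r$ is transcendental over $F$ and $L$ is algebraic over $F(r)$.

Let $d$ be a member of $\Delta$, or a derivation $\{b,-\}$ with $b\in F$. Then $d(F)\subseteq F$ and $d(x)=\mu x+\nu$ for some $\mu,\nu\in F$. The polynomial $d(g)-m\mu g$ lies in $(g)$ and has degree less than $m$, so $d(g)=m\mu g$. Likewise $d(h)=k\mu h$. Hence $d(r)=0$.

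Thus $\Delta$ kills $r$, and $\{r,-\}$ vanishes on $F$. It also vanishes on $r$, and therefore on $L$ by $(*)$. So $r$ is a transcendental element of $Z_\Delta(L)$, a contradiction. ∎

## 3. Rational implies locally closed

This implication is the case $\Delta=\varnothing$ of the following statement.

**Proposition.** *Let $A$ be as in the Theorem, let $\Delta$ be a set of triangular derivations of $A$, and let $P$ be a $\Delta$-prime. Put $R=A/P$ and $L=\operatorname{Frac}R$. If $Z_\Delta(L)$ is algebraic over $K$, then some nonzero element of $R$ lies in every nonzero $\Delta$-prime of $R$.*

*Proof.* We use induction on $n$, for all $\Delta$ and $P$ at once. If $n=0$, then $R=K$ and the element $1$ will do.

Let $n\ge1$. Put $P'=P\cap A_{n-1}$, $B=A_{n-1}/P'$ and $F=\operatorname{Frac}B$. Let $x$ be the image of $x_n$, so that $R=B[x]$ and $L=F(x)$. The members of $\Delta$ restrict to triangular derivations of $A_{n-1}$, and we keep the name $\Delta$ for the restrictions. The ideal $P'$ is a $\Delta$-prime, and every $\Delta$-prime $Q$ of $R$ contracts to a $\Delta$-prime $Q\cap B$ of $B$. The localization of $R$ at $B\setminus\{0\}$ is $F[x]$.

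**Step 1: reduction to transcendental $x$.** Suppose that $x$ is algebraic over $F$. Then $Z_\Delta(F)\subseteq Z_\Delta(L)$ by $(*)$. By induction, some nonzero $f\in B$ lies in every nonzero $\Delta$-prime of $B$. Since $F[x]$ is a field, every nonzero ideal of $R$ has nonzero intersection with $B$. So $f$ lies in every nonzero $\Delta$-prime of $R$, as required.

From now on $x$ is transcendental over $F$. For $a\in P'$, equation (1) gives $\alpha_n(a)x_n+\delta_n(a)\in P$, and transcendence forces $\alpha_n(a),\delta_n(a)\in P'$. Hence $\alpha_n$ and $\delta_n$ induce derivations $\alpha$ and $\delta$ of $B$, and so of $F$. Both identities in (2) are equalities of derivations that hold on $B$, so they hold on $F$. Lemmas 1 and 2 therefore apply.

**Step 2: primes with $Q\cap B=0$.** The nonzero $\Delta$-primes $Q$ of $R$ with $Q\cap B=0$ extend to distinct nonzero $\Delta$-primes of $F[x]$. By Lemma 2 there is at most one. Let $e$ be a nonzero element of it, or put $e=1$ if there is none.

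**Step 3: primes with $Q\cap B\neq0$.** We find a nonzero $f\in R$ that lies in every $\Delta$-prime $Q$ of this kind.

*Case 1: $\{x,z\}=0$ for all $z\in Z_\Delta(F)$.* Then $Z_\Delta(F)\subseteq Z_\Delta(L)$. By induction, some nonzero $f\in B$ lies in every nonzero $\Delta$-prime of $B$, and hence in every such $Q$.

*Case 2: $w=\{x,z\}\ne0$ for some $z\in Z_\Delta(F)$.* The set $\Delta'=\Delta\cup\{\alpha_n\}$ consists of triangular derivations of $A_{n-1}$ that preserve $P'$. Lemma 1(b) gives $Z_{\Delta'}(F)\subseteq Z_\Delta(L)$. By induction, some nonzero $f'\in B$ lies in every nonzero $\Delta'$-prime of $B$.

Write $w=u/v$ with $u,v\in R\setminus\{0\}$. Multiplying the identity of Lemma 1(a) by $v^2$ gives

$$uv\,\alpha(b)=v\{u,b\}-u\{v,b\}\qquad(b\in B).$$

For $b\in Q\cap B$ the right side lies in $Q$. So either $uv\in Q$, or $Q\cap B$ is stable under $\alpha$. In the latter case $Q\cap B$ is a nonzero $\Delta'$-prime and contains $f'$. In both cases $Q$ contains $f=uvf'$.

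By Steps 2 and 3, the nonzero element $ef$ lies in every nonzero $\Delta$-prime of $R$. ∎

## 4. The standard implications

In this section $A$ is any finitely generated Poisson algebra.

**Poisson primitive ideals are prime** (compare [11]). Let $I$ be the largest Poisson ideal in a maximal ideal $M$. Choose a prime $Q\subseteq M$ minimal over $I$. For $a\in A$ and $d=\{a,-\}$, consider the ring homomorphism

$$A\longrightarrow (A/Q)[[t]],\qquad b\longmapsto\sum_{k\ge0}\big(d^k(b)+Q\big)\frac{t^k}{k!}.$$

Its kernel is a $d$-stable prime between $I$ and $Q$, so it equals $Q$. Thus $Q$ is a Poisson ideal, and $I=Q$.

**Locally closed implies primitive.** Let $f\notin P$ lie in every Poisson prime that strictly contains $P$. By the Nullstellensatz there is a maximal ideal $M\supseteq P$ with $f\notin M$. The largest Poisson ideal in $M$ is a prime that contains $P$ but not $f$. It therefore equals $P$.

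**Primitive implies rational.** Let $P$ be Poisson primitive. Then $R=A/P$ has a maximal ideal $M$ containing no nonzero Poisson ideal. If $z$ is Poisson central in $\operatorname{Frac}R$, then $\{a\in R:az\in R\}$ is a nonzero Poisson ideal. It is not contained in $M$, so $z\in R_M$. The Poisson centre is thus a subfield of $R_M$, and so embeds in $R/M$. This field is finite over $K$ by the Nullstellensatz.

Together with the Proposition, this proves the Theorem. ∎

## 5. Remarks

**The Goodearl–Launois result is also a special case.** In [5, Corollary 1.8], the Lie algebra of the torus supplies Poisson derivations $h_i$ having every $x_j$ as an eigenvector, with $h_i|_{A_{i-1}}=\alpha_i$ and $h_i(x_i)=s_ix_i\neq0$. This gives (H1). Applying $h_i$ to (1) gives $\delta_i\alpha_i-\alpha_i\delta_i=-s_i\delta_i$, which is (H2).

**The hypotheses are strictly weaker than both earlier sets.** Consider the following variant of [7, Example 2.15], a Poisson bracket on $K[x_1,\dots,x_4]$:

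$$\{x_2,x_1\}=0,\qquad \{x_i,x_j\}=x_ix_j\quad(i=3,4;\ j=1,2),\qquad \{x_4,x_3\}=(x_1+x_2)x_3^2.$$

Here $\alpha_2=\delta_2=\delta_3=0$, while $\alpha_3$ and $\alpha_4$ are both given by $x_1\partial_1+x_2\partial_2$, and $\delta_4=(x_1+x_2)x_3^2\partial_3$. The Theorem applies, with $\eta_4=-1$.

This presentation fails the hypotheses of [7], because $\delta_4$ is not locally nilpotent. It also fails those of [5]. Indeed, a Poisson derivation having every $x_j$ as an eigenvector has the same eigenvalue on $x_1$ and $x_2$, so no $h_2$ exists.

**Scope.** The paper [7] also studies the algorithm's own output, namely the canonical embedding and its strata, and compares those strata with the strata of quantum matrices. Those statements are separate from the equivalence, and are neither used nor reproved here.
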